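\documentclass{ws-procs9x6-cpt16}
\begin{document}

\def\etal {{\it et al.}}
\newcommand{\trace}{{\rm tr}\,}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\title{Can a Dilute Medium Produce Lorentz Noninvariance \\
in Radioactive Decay Rates?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A neutrino refractive index $n=1+\epsilon$ has been proposed as the cause of a fractional change $3\epsilon\sim10^{-3}$ common to all beta decay rates. The proposal leaves out dispersion, changes in the matrix elements, and the origin of the medium. Here we include all three, for allowed decays and for neutrinos with mass-mixing and Yukawa couplings of any strength. We show that the apparent Lorentz noninvariance is limited by a single number, the sum $w$ of the energy density and pressure of the medium. Averaged over neutrinos and antineutrinos and over $Q$ values of scale $\bar Q$, the rates differ fractionally from those of ordinary massive neutrinos by at most $3\pi^2w/\bar Q^4$, apart from Pauli blocking. At the local dark matter density, an index which is constant up to 1~MeV must have $3\epsilon<3\times10^{-21}$, fifteen orders of magnitude below the precision of the best decay experiment. We also derive bounds for individual nuclides and for an index with arbitrary dispersion.
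\end{abstract}

\bodymatter

\phantom{}\vskip10pt\noindent
Annual variations with fractional amplitude $\xi\sim10^{-3}$ have been reported in the decay rates $\lambda$ of a number of nuclides.\cite{Jenkins} Mueterthies \etal\cite{MKLBF} noticed that $\xi$ hardly depends on the half life, and offered an explanation. If the emitted neutrino has a constant refractive index $n=1+\epsilon>1$ and the matrix elements are unchanged, then phase space gives $\Delta\lambda/\lambda\simeq3\epsilon$ for every nucleus. They attributed the index either to intrinsic Lorentz noninvariance (LNI), or to the apparent LNI of a background of solar neutrinos, relic neutrinos, or dark matter. More precise measurements have not confirmed the variations. The most stable data from 14 laboratories give upper limits on $\xi$ between $6\times10^{-6}$ and $8\times10^{-5}$,\cite{Pomme} and an underground experiment on $^{40}$K finds $\xi=(4.2\pm3.3)\times10^{-6}$.\cite{Bellotti} However, such limits apply to one nuclide at a time, and a medium to which different nuclei respond differently has remained under discussion.\cite{McDuffie} In this paper we determine how much apparent LNI a medium of given density can produce.

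Existing calculations start from a chosen modification of the neutrino Lagrangian,\cite{DKL,HR} or from a particular model of the background.\cite{DK,SS} More generally, Borchers and Buchholz, and later Bros and Epstein, proved that microcausality and positivity of the energy in all frames force dispersion laws to be Lorentz invariant.\cite{BB} Excitations of a medium need not satisfy the second condition. The consequences of microcausality in a medium have recently been studied in detail,\cite{Hui,Micro} but microcausality alone permits any constant $n\geq1$. We obtain a quantitative counterpart of the Borchers--Buchholz theorem for decay rates from two known tools, the light-front momentum sum rule\cite{LF} and a dispersion relation at fixed virtuality.\cite{Meyer} Both have been applied to currents in the quark-gluon plasma by C\`e \etal\cite{Ce} To our knowledge the bounds derived here are new.

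\begin{table}
\tbl{Upper bounds, rounded upward, for the media proposed in Ref.~\protect\refcite{MKLBF}. The third column uses $1/\tau=1$~MeV. The fourth is Eq.~(\ref{index}) with $M=1$~MeV and $Z=1$. Relic neutrinos are taken to be unclustered, with masses below 0.45~eV. The last row is the largest density near the Earth's orbit permitted by planetary motion.\protect\cite{Frere}}
{\begin{tabular}{@{}l c c c c@{}}\toprule
Medium & $w$ (GeV/cm$^3$) & $3\pi^2w\tau^4$ & $3\epsilon$ & $\mu$ (eV)\\
\colrule
Relic neutrinos & $2\!\times\!10^{-7}$ & $5\!\times\!10^{-35}$ & $2\!\times\!10^{-27}$ & 0.008\\
Solar neutrinos & $1\!\times\!10^{-3}$ & $3\!\times\!10^{-31}$ & $8\!\times\!10^{-24}$ & 0.07\\
Galactic dark matter & 0.4 & $1\!\times\!10^{-28}$ & $3\!\times\!10^{-21}$ & 0.3\\
Dark matter bound to the Sun & $1\!\times\!10^{5}$ & $3\!\times\!10^{-23}$ & $8\!\times\!10^{-16}$ & 7\\
\botrule
\end{tabular}}
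\label{bounds}
\end{table}

Table~\ref{bounds} summarizes the results in terms of $w=\langle T^{00}+\frac13T^{ii}\rangle$, the energy density plus pressure of the medium in the laboratory frame. We set $\hbar=c=1$, so that 1~GeV/cm$^3=7.68\times10^{-6}$~eV$^4$. Let $\lambda(Q)$ be the rate of an allowed decay with energy release $Q$, at fixed nuclear charge and matrix element, and let $\lambda_0(Q)$ be its value for a free massless neutrino. We compare their averages over $Q$ values of scale $\bar Q=1/\tau$,
\begin{equation}
P(\tau)=\frac{\int_0^\infty dQ\,e^{-Q\tau}\lambda(Q)}{\int_0^\infty dQ\,e^{-Q\tau}\lambda_0(Q)},
\label{P}
\end{equation}
and write $\bar P$ for the mean of $P$ for neutrino and antineutrino emission. A fractional change common to all decays changes $\bar P$ by the same fraction. Our main result is that, for every $\tau>0$,
\begin{equation}
-3\pi^2w\tau^4-\frac{\pi^2}{2}{\cal N}\tau^3\;\leq\;\bar P(\tau)-P_{\rm LI}(\tau)\;\leq\;3\pi^2w\tau^4 .
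\label{main}
\end{equation}
Here $P_{\rm LI}$ is the value of $P$ for a mixture of ordinary, Lorentz invariant neutrinos whose masses are distributed like the neutrino energies at zero momentum in the medium. The term containing ${\cal N}$, the number density of ambient $\nu_e$ and $\bar\nu_e$, is Pauli blocking, and we will find that ${\cal N}<21\,w^{3/4}$. Without any averaging, each allowed $\beta^\pm$ decay also obeys
\begin{equation}
\lambda(Q)\leq\lambda_0(Q+\mu),\qquad \mu=\tfrac43\,(72\pi^2w)^{1/4}\simeq6.9\,w^{1/4}.
\label{single}
\end{equation}
Neither bound involves a coupling constant or the mass of a constituent of the medium.

We assume a Lorentz invariant, renormalizable field theory in which the neutrino couples to other fields through mass mixing and Yukawa terms. The other fields may have any renormalizable interactions among themselves, and the weak interaction is kept only at the decay vertex. The medium is any state invariant under space and time translations. This includes averages over the positions of particles or the phase of an oscillating field, and the medium need not be isotropic, transparent, or in equilibrium. Let $\psi$ be the two-component field whose adjoint creates a $\bar\nu_e$. With $[dk]=dE\,d^3k/(2\pi)^3$, we write
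\begin{equation}
\langle\psi_\alpha(x)\psi^\dagger_\beta(0)\rangle=\int[dk]\,e^{-iEt+i\bk\cdot{\bf x}}\,S^>_{\alpha\beta}(E,\bk),
\end{equation}
and define $S^<_{\alpha\beta}$ in the same way from $\langle\psi^\dagger_\beta(0)\psi_\alpha(x)\rangle$. Both are positive matrices. The spectral function $a(E,k)$ is the average of $\trace(S^>+S^<)$ over the directions of $\bk$. For a free massless neutrino it equals $\delta(E-k)+\delta(E+k)$. Given a unit vector $\bl$, we also define
\begin{equation}
q=E+\bl\cdot\bk,\qquad s^{>,<}=\trace\!\left[(1+\bs\cdot\bl)S^{>,<}\right]\geq0 .
\end{equation}

Three standard properties of such a theory will be used. First, $\{\psi(x),\psi^\dagger(0)\}$ vanishes for spacelike $x$. Second, the canonical anticommutators on the planes $t=0$ and $t+\bl\cdot{\bf x}=0$ give, respectively,
\begin{equation}
\int dE\,a(E,k)=2,\qquad \int dE\,(s^>+s^<)\big|_{q,\,\bk_\perp}=1,
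\label{CAR}
\end{equation}
where the second integral is taken at fixed $q$ and fixed momentum $\bk_\perp$ transverse to $\bl$. Third, with $T^{++}=T^{00}+2\ell_iT^{0i}+\ell_i\ell_jT^{ij}$,
\begin{equation}
\int[dk]\,|q|\left[\theta(q)\,s^<+\theta(-q)\,s^>\right]\leq\langle T^{++}\rangle .
\label{LF}
\end{equation}
This is the momentum sum rule of the parton model.\cite{LF} The light-front momentum contains no interaction terms and is a sum of nonnegative contributions, one from each field. The neutrino contributes $\psi^\dagger(1+\bs\cdot\bl)\,i(\partial_t-\bl\cdot\nabla)\psi$, normal ordered according to the sign of $q$, and its expectation value is the left side of Eq.~(\ref{LF}). Like the K\"all\'en--Lehmann sum rule, Eqs.~(\ref{CAR}) and (\ref{LF}) are canonical relations, understood with an ultraviolet regulator where one is needed, and wave function renormalization appears in them as a residue $Z\leq1$. We take these three properties as our hypotheses, and make no expansion in the coupling to the medium.

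In an allowed transition $\psi$ is evaluated at the position of the nucleus. To lowest order in the weak interaction, the rate is the time integral of the neutrino correlator multiplied by the correlator of the nuclear and electron operators. For an unoriented source, rotational invariance makes the latter proportional to the unit spinor matrix. Hence
\begin{equation}
\lambda(Q)=\int\phi(Q-E)\,dN(E),\qquad N(X)=\int_{0<E\leq X}[dk]\,\trace S^>
\label{rate}
\end{equation}
for $\bar\nu_e$ emission, while for $\nu_e$ emission one integrates $\trace S^<$ over $-X\leq E<0$. The opposite sign of $E$ describes the capture of ambient neutrinos, which we do not count as decay. The function $\phi$ vanishes for negative argument. For $\beta^\pm$ decay it is proportional to the usual factor $Fp_eE_e$, which increases with the kinetic energy of the electron. All effects of the medium on the phase space and on the leptonic matrix element are contained in $N$. A free massless neutrino has $N_0(X)=X^3/6\pi^2$.

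The Laplace transform of $\phi$ cancels in Eq.~(\ref{P}), leaving $P=\pi^2\tau^3\int e^{-E\tau}dN$. Adding back the occupied states, namely $\trace S^<$ at $E\geq0$ and $\trace S^>$ at $E\leq0$, whose total density is ${\cal N}$, we find
\begin{equation}
0\leq R-\bar P\leq\frac{\pi^2}{2}{\cal N}\tau^3,\qquad
R=\frac{\tau^3}{4}\int_0^\infty\! k^2dk\int dE\,a(E,k)\,e^{-|E|\tau}.
\label{R}
\end{equation}
The Lorentz invariant reference in Eq.~(\ref{main}) consists of neutrinos of mass $|m|$ with mixing probabilities $\frac12a(m,0)\,dm$, so that
\begin{equation}
P_{\rm LI}=\frac{\tau^3}{4}\int_0^\infty\! k^2dk\int dm\,a(m,0)\,e^{-\tau\sqrt{m^2+k^2}} .
\label{PLI}
\end{equation}

We now show that $|R-P_{\rm LI}|\leq3\pi^2w\tau^4$, which together with Eq.~(\ref{R}) gives Eq.~(\ref{main}). The first step is to limit the spectral weight at spacelike momenta, where a neutrino with $n>1$ would lie:
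\begin{equation}
W\equiv\int_0^\infty dk\int_{-k}^{k}dE\,(k-|E|)^3\,a(E,k)\leq24\pi^2w .
\label{W}
\end{equation}
To see this, average Eq.~(\ref{LF}) over $\bl$, so that its right side becomes $w$. Put $v=\bl\cdot\hat\bk$. On the left, keep only $|E|<k$, with $v>|E|/k$ in the first term and $v<-|E|/k$ in the second. In both cases $|q|\geq k|v|-|E|$. The average over the azimuth of $\bl$ about $\bk$ replaces $1+\bs\cdot\bl$ by $1+v\,\bs\cdot\hat\bk\geq1-|v|$. Thus $\trace(S^>+S^<)$ enters with a weight of at least
\begin{equation}
\frac12\int_{|E|/k}^1dv\,(kv-|E|)(1-v)=\frac{(k-|E|)^3}{12k^2},
\label{weight}
\end{equation}
and integration with $k^2dk\,dE/2\pi^2$ gives Eq.~(\ref{W}).

The second step is to show that this spacelike weight controls the departure from Lorentz invariance of the whole spectrum. Define $G(\omega,k)=\int dE\,a(E,k)/(E^2+\omega^2)$. In a Lorentz invariant state $G$ depends only on $\kappa^2=\omega^2+k^2$. In a medium,
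\begin{equation}
D(\omega,k)\equiv G(\omega,k)-G(\kappa,0)=k^2\int dE\,\frac{a(E,p)}{(E^2+\omega^2)\,p^2}\geq0,
\label{disp}
\end{equation}
where $p=\sqrt{E^2+\kappa^2}$ and the equality holds between measures in $\kappa$ at each fixed $k$.

To derive Eq.~(\ref{disp}), consider $f(t,k)=\int dE\,a(E,k)e^{-iEt}$. By microcausality it is the Fourier transform of a spherically symmetric distribution supported in $|{\bf x}|\leq|t|$. It is therefore an even entire function of $k$, of exponential type at most $|t|$.\cite{Hui} Since $|f|\leq2$ for real $k$, the Phragm\'en--Lindel\"of theorem gives $|f(t,k)|\leq2e^{|t\,{\rm Im}\,k|}$. In particular, $a(E,k)\,dE$ is a well defined measure at every $k$, including $k=0$. Now $|{\rm Im}\sqrt{z^2+\kappa^2}|\leq{\rm Im}\,z$ in the upper half plane, as follows from $2({\rm Im}\sqrt{\zeta})^2=|\zeta|-{\rm Re}\,\zeta$. Hence, for $\gamma>0$,
\begin{equation}
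h(z)=i\int_0^\infty dt\,e^{i(z+i\gamma)t}f\bigl(t,\sqrt{z^2+\kappa^2}\,\bigr)
\end{equation}
is analytic there and bounded by $2/\gamma$. On the real axis ${\rm Im}\,h(E)=\pi a_\gamma(E,p)$, where $a_\gamma$ is $a$ smoothed in energy with a Lorentzian of half width $\gamma$. At $z=i\omega$, with $0<\omega\leq\kappa$, the momentum $\sqrt{z^2+\kappa^2}=k$ is real, and Poisson's formula for ${\rm Im}\,h$ reads
\begin{equation}
\frac{\omega+\gamma}{\omega}\,G(\omega+\gamma,k)=\int dE\,\frac{a_\gamma(E,p)}{E^2+\omega^2}.
\end{equation}
Subtract the same equation for $\omega=\kappa$, and integrate over $\kappa$ at fixed $k$ with a continuous function of compact support in $\kappa>k$. In the variables $(E,p)$, the factor multiplying $a_\gamma$ is continuous and $O(p^{-3})$. Because $\int dE\,a_\gamma=2$, dominated convergence allows us to take $\gamma\to0$, which yields Eq.~(\ref{disp}). As a check, for $a=\delta(E-k/n)+\delta(E+k/n)$ with $n>1$, both sides equal $2/(\omega^2+k^2/n^2)-2/\kappa^2$.

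The last step uses the representation
\begin{equation}
e^{-|E|\tau}=\frac1\pi\int_{-\infty}^\infty d\omega\,\frac{\omega\sin\omega\tau}{E^2+\omega^2}.
\label{exp}
\end{equation}
Its partial integrals are bounded uniformly in $E$, so it may be inserted in Eqs.~(\ref{R}) and (\ref{PLI}) at each $k$. Using $|\sin\omega\tau|\leq|\omega|\tau$, we obtain
\begin{equation}
|R-P_{\rm LI}|\leq\frac{\tau^4}{4\pi}\int_0^\infty\! k^2dk\int_{-\infty}^\infty\! d\omega\,\omega^2D(\omega,k).
\label{step}
\end{equation}
We insert Eq.~(\ref{disp}) and set $\omega=\kappa\sin\theta$ and $k=\kappa\cos\theta$, so that $dk\,d\omega=p\,dp\,d\theta$ at fixed $E$. The angular integral is
\begin{equation}
\int_{-\pi/2}^{\pi/2}\frac{\cos^4\theta\,\sin^2\theta\;d\theta}{E^2\cos^2\theta+p^2\sin^2\theta}=\frac{\pi\,(3p+|E|)}{8\,(p+|E|)^3}.
\end{equation}
(With $x=\tan\theta$, this follows by differentiating $\int_{-\infty}^\infty x^2dx/[(\beta+x^2)(E^2+p^2x^2)]=\pi/[p(p\sqrt\beta+|E|)]$ twice at $\beta=1$.) It is multiplied by $\kappa^6/p=(p-|E|)^3(p+|E|)^3/p$, so the power of $p-|E|$ that appears is the same as in Eq.~(\ref{W}):
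\begin{align}
|R-P_{\rm LI}|&\leq\frac{\tau^4}{32}\int_0^\infty\! dp\int_{-p}^p\! dE\,\Bigl(3+\frac{|E|}{p}\Bigr)(p-|E|)^3a(E,p)\nonumber\\
&\leq\frac{W\tau^4}{8}\leq3\pi^2w\tau^4 .
\label{core}
\end{align}
This proves Eq.~(\ref{main}). Since Eq.~(\ref{step}) is saturated as $\tau\to0$, the coefficient $1/8$ of $W$ is optimal to within a factor of $4/3$.

We turn next to a single nuclide and prove Eq.~(\ref{single}). Fix $X,\delta>0$, and divide the states with $0\leq E\leq X$ into two groups. Those with $k\leq E+\delta$ satisfy, for every $\bl$,
\begin{equation}
(q-X)^2+\bk_\perp^2=|\bk-(X-E)\bl|^2\leq(X+\delta)^2
\end{equation}
by the triangle inequality. They therefore lie in a ball of radius $X+\delta$ in the variables $(q,\bk_\perp)$. By the second sum rule in Eq.~(\ref{CAR}), the integral of $s^>+s^<$ over them is at most $(X+\delta)^3/6\pi^2$. Averaging over $\pm\bl$ gives the same bound for $\trace(S^>+S^<)$. The remaining states have $k>E+\delta$, and for them $k^2\leq(k-E)^3(X+\delta)^2/\delta^3$. By Eq.~(\ref{W}) their weight is at most $12w(X+\delta)^2/\delta^3$. Choosing $\delta^4=72\pi^2w$ gives
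\begin{equation}
N(X)\leq\frac{(X+\delta)^3+\delta(X+\delta)^2}{6\pi^2}\leq N_0\bigl(X+\tfrac43\delta\bigr)=N_0(X+\mu).
\label{count}
\end{equation}
Reversing the signs of $E$ and $\bk$ gives the same result for $\nu_e$ emission. Since $\lambda(Q)=\int N(Q-x)\,d\phi(x)$ with $d\phi\geq0$, Eq.~(\ref{single}) follows. This covers absorbing and resonant media, even one with a resonance tuned to a particular nuclide. For Galactic dark matter it limits the excess over $\lambda_0$ to about $10^{-6}$ at $Q=1$~MeV, and to less than $10^{-4}$ for $^3$H.

The derivation of Eq.~(\ref{count}) bounds the occupied states as well as the empty ones. Moreover, keeping one hemisphere of $\bl$ in Eq.~(\ref{LF}) shows, as in Eq.~(\ref{weight}), that an occupied state contributes at least $\frac12|E|\int_0^1(1-v)\,dv=|E|/4$ to $w$. Hence ${\cal N}\leq2N_0(X+\mu)+4w/X$, and $X=w^{1/4}$ gives ${\cal N}<21\,w^{3/4}$.

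Let us now return to the model of Ref.~\refcite{MKLBF}, in which the medium changes slowly along the Earth's orbit, so that our bounds apply at each point of the orbit. We require the model to hold only for $|E|$ below some energy $M$, where
\begin{equation}
a=Z\left[\delta(E-E_k)+\delta(E+E_k)\right]+a_c,\qquad E_k^2=m_\nu^2+k^2/n^2 .
\label{model}
\end{equation}
Here $a_c=2|E|\,\rho(E^2-k^2)$ is an arbitrary Lorentz invariant continuum. The original model has $Z=1$ and $a_c=0$. On the sharp branches
\begin{equation}
k^2dk=n^3E\sqrt{E^2-m_\nu^2}\;dE .
\label{phase}
\end{equation}
Below $M$ they therefore contribute $Zn^3B$ to $R$ and $ZB$ to $P_{\rm LI}$, where $B=\frac12\tau^3\int_{m_\nu}^MdE\,E\sqrt{E^2-m_\nu^2}\,e^{-E\tau}$, while $a_c$ contributes equally to both. Energies above $M$ can only increase $R$. Their contribution to $P_{\rm LI}$ is at most that of a free massless neutrino, since a mass reduces the density of states. Equation~(\ref{core}) then gives
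\begin{equation}
ZB\,(n^3-1)\leq3\pi^2w\tau^4+\left(1+M\tau+\tfrac12M^2\tau^2\right)e^{-M\tau}.
\label{general}
\end{equation}
For $M\tau=75$ and $m_\nu<10^{-4}M$ we have $B>0.999$, and hence
\begin{equation}
3\epsilon\leq n^3-1<\frac1Z\left(9.4\times10^8\,\frac{w}{M^4}+10^{-29}\right).
\label{index}
\end{equation}

The $Q$ values tabulated in Ref.~\refcite{MKLBF} extend beyond 3~MeV, so $M=1$~MeV is a conservative choice. We see from Table~\ref{bounds} that the refractive effect of Galactic dark matter is then below $3\times10^{-21}$ throughout the year. Even at the largest density permitted by planetary motion, it is more than nine orders of magnitude below the precision of the $^{40}$K experiment. Conversely, $\xi=10^{-3}$ requires $n^3-1\geq2\times10^{-3}$ somewhere on the orbit. With $Z=1$ and $M\tau=12$, Eq.~(\ref{general}) then demands $w>3\times10^{20}$~GeV/cm$^3$, which is nearly half the density of air.

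One can also bound an index with arbitrary dispersion and either sign of $n-1$, which may differ for neutrinos and antineutrinos. Suppose that for $|E|<M$ the spectral function is $a_c$ plus a nonnegative remainder, and that at $k=0$ the remainder is confined to $|E|\leq m_\nu$. Suppose that at momentum $k$ it contains a branch of residue $Z_k$, with effective mass squared $y_k=E_k^2-k^2=(n^{-2}-1)k^2$. Then for any $b$ with $b^2\geq2k^2$ and $b^2\geq2y_k$,
\begin{equation}
Z_k\,y_k^2\leq4m_\nu^4+7.3\times10^5\,\frac{k^2}{b^2}\,w+16\,b^4e^{1-M/b}.
\label{mass}
\end{equation}

To prove this, let $y=E^2-k^2$ and $u=\exp\bigl(1-\sqrt{1+y/b^2}\,\bigr)$, and consider $V(k)=\int dE\,a(E,k)\,u(1-u)^2$. Equation~(\ref{exp}) gives
\begin{equation}
u^j=\frac{e^j}{\pi}\int_{b^2}^\infty d\kappa^2\,\frac{\sin\bigl(j\sqrt{\kappa^2/b^2-1}\,\bigr)}{y+\kappa^2},\qquad j=1,2,3 .
\end{equation}
For $\kappa\geq b$ we have $E^2+\omega^2\geq p^2/2$ in Eq.~(\ref{disp}), and also $b^6\leq\kappa^6\leq8p^3(p-|E|)^3$. With $d\kappa^2=2p\,dp$, it follows that
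\begin{equation}
V(k)-V(0)\leq\frac{e(1+e)^2}{\pi}\int_{b^2}^\infty d\kappa^2\,D\leq\frac{e(1+e)^2}{\pi}\,\frac{32k^2W}{b^6}.
\end{equation}
The part of $a_c$ with $y<M^2-k^2$ cancels on the left. What remains of $V(0)$ is at most $m_\nu^4/2b^4+2e^{1-M/b}$, because the total weight is 2 and $0\leq1-u\leq y/2b^2$ for $y\geq0$. Since $u$ is convex and decreasing, $u(1-u)^2/y^2$ decreases with $y$, and at $y=b^2/2$ it equals $0.129/b^4$. What remains of $V(k)$ is therefore at least $Z_ky_k^2/8b^4$, and Eq.~(\ref{W}) gives Eq.~(\ref{mass}). As an example, take Galactic dark matter with $M=1$~GeV, $b=10$~MeV, $Z_k\simeq1$, and $m_\nu<0.45$~eV.\cite{KATRIN} Then $|y_k|<1.2$~eV$^2$ for all $k\leq7$~MeV, so that $|n-1|<10^{-12}$ between 1 and 7~MeV.

These results have definite limits. They do not apply to intrinsic LNI, or to new vector or tensor couplings of the neutrino, for which Eq.~(\ref{LF}) need not hold. (A uniform vector potential shifts $Q$ in opposite directions for $\nu_e$ and $\bar\nu_e$, and is already limited to about 1~eV by tritium data.\cite{HR}) The values of $w$ in Table~\ref{bounds} exclude laboratory matter, whose interactions with neutrinos we take to be standard. Equation~(\ref{main}) does not constrain effects of opposite sign for $\nu_e$ and $\bar\nu_e$. Equation~(\ref{single}) is one-sided, and its reference $\lambda_0$ exceeds the vacuum rate if $Z<1$ in vacuum. Most importantly, a medium can still change $P_{\rm LI}$ by changing the neutrino masses or the mixing with a sterile state. Mixing with a heavy state would even alter all beta decay rates by a common factor, and for such a modulation the experimental limits remain the relevant ones. It would not, however, be a signal of refraction or of LNI.

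Finally, we consider the suggestion\cite{MKLBF} that a constant index could lead tritium experiments to a negative $m_\nu^2$. Equation~(\ref{phase}) shows that the model of Eq.~(\ref{model}) multiplies the standard spectrum by the constant $Zn^3$ and leaves its shape exactly unchanged. A fit with free normalization thus returns the true $m_\nu^2$ for any $\epsilon$, even where $y_k\simeq m_\nu^2-2\epsilon k^2$ is negative. Furthermore, for Galactic dark matter the bound in Table~\ref{bounds} gives $2\epsilon k^2<10^{-12}$~eV$^2$ over the entire tritium spectrum. An index of this kind is therefore no obstacle to the determination of the neutrino mass by KATRIN.

\begin{thebibliography}{99}

\bibitem{Jenkins}
J.H.\ Jenkins \etal, Astropart.\ Phys.\ {\bf 32}, 42 (2009).

\bibitem{MKLBF}
M.J.\ Mueterthies, D.E.\ Krause, A.\ Longman, V.E.\ Barnes, and E.\ Fischbach, arXiv:1607.03541.

\bibitem{Pomme}
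S.\ Pomm\'e \etal, Phys.\ Lett.\ B {\bf 761}, 281 (2016).

\bibitem{Bellotti}
E.\ Bellotti \etal, Phys.\ Lett.\ B {\bf 780}, 61 (2018).

\bibitem{McDuffie}
M.H.\ McDuffie \etal, arXiv:2012.00153.

\bibitem{DKL}
J.S.\ D\'\i az, V.A.\ Kosteleck\'y, and R.\ Lehnert, arXiv:1305.4636.

\bibitem{HR}
G.-y.\ Huang and W.\ Rodejohann, arXiv:2110.03718.

\bibitem{DK}
J.S.\ D\'\i az and F.R.\ Klinkhamer, arXiv:1512.00817.

\bibitem{SS}
M.\ Sen and A.Y.\ Smirnov, arXiv:2306.15718.

\bibitem{BB}
H.-J.\ Borchers and D.\ Buchholz, Commun.\ Math.\ Phys.\ {\bf 97}, 169 (1985);
J.\ Bros and H.\ Epstein, arXiv:hep-th/0204118.

\bibitem{Hui}
L.\ Hui, A.\ Nicolis, A.\ Podo, and S.\ Zhou, JHEP {\bf 07}, 188 (2025).

\bibitem{Micro}
P.\ Creminelli, A.\ Longo, B.\ Salehian, and A.\ Zahed, JHEP {\bf 06}, 135 (2026);
P.\ Creminelli, M.\ Mancini, and W.P.\ McBlain, arXiv:2611.17407;
E.\ Pajer and B.\ Salehian, arXiv:2611.38176.

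\bibitem{LF}
J.B.\ Kogut and D.E.\ Soper, Phys.\ Rev.\ D {\bf 1}, 2901 (1970);
J.C.\ Collins and D.E.\ Soper, Nucl.\ Phys.\ B {\bf 194}, 445 (1982);
S.J.\ Brodsky, H.-C.\ Pauli, and S.S.\ Pinsky, Phys.\ Rep.\ {\bf 301}, 299 (1998).

\bibitem{Meyer}
H.B.\ Meyer, Eur.\ Phys.\ J.\ A {\bf 54}, 192 (2018).

\bibitem{Ce}
M.\ C\`e, T.\ Harris, H.B.\ Meyer, and A.\ Toniato, arXiv:2012.07522.

\bibitem{Frere}
J.-M.\ Fr\`ere, F.-S.\ Ling, and G.\ Vertongen, Phys.\ Rev.\ D {\bf 77}, 083005 (2008).

\bibitem{KATRIN}
KATRIN Collaboration, Science {\bf 388}, 180 (2025).

\end{thebibliography}

\end{document}
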